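\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\diag}{\mathrm{diag}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\title{Abel's theorem for rows of the Pad\'e table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a row of the Pad\'e table of a formal power series at one point $z_0\neq0$. If the row has a finite limit there, the series defines a meromorphic function in $|z|<|z_0|$ with that angular limit at $z_0$. If the series converges at $z_0$, its sum is a limit point of every row. Hence the Shanks transformation of any order cannot change the limit of a convergent sequence, as Lubkin and Tucker proved for order one. We also show that it accelerates no sequence whose error is asymptotic to a negative power of $n$.
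\end{abstract}

\section{Introduction}

Let
\begin{equation}\label{series}
f(z)=\sum_{k=0}^\infty \phi_kz^k,\qquad \phi_k\in\C,
\end{equation}
be a formal power series and put $S_n=\phi_0+\cdots+\phi_n$.

\begin{Definition}\label{pade}
For integers $n,m\geq0$ there are polynomials $P$ and $Q\not\equiv0$ such that
\begin{equation}\label{frob}
\deg P\leq n,\qquad \deg Q\leq m,\qquad Qf-P=\mathcal O(z^{n+m+1}).
\end{equation}
The rational function $R_{n,m}=P/Q$ does not depend on their choice. It is the Pad\'e approximant of type $(n,m)$, and $(R_{n,m})_{n\geq0}$ is the $m$-th row of the Pad\'e table.
\end{Definition}

We are concerned with the values of a row at a single point $z_0\neq0$. After a change of variable, $z_0=1$. The values $R_{n,m}(1)\in\overline\C$ are always defined, and $R_{n,0}(1)=S_n$. In numerical analysis they appear as the Shanks transforms \cite{shanks},
\begin{equation}\label{shanks}
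e_m(S_n):=\frac{\det(S_{n+i+j})_{i,j=0}^{m}}{\det(\Delta^2S_{n+i+j})_{i,j=0}^{m-1}}=R_{n+m,m}(1),
\end{equation}
where the equality holds whenever the denominator is not zero. They form the even columns of Wynn's $\varepsilon$-algorithm \cite{wynn56}, and $e_1$ is Aitken's $\Delta^2$ process.

These transformations do not preserve convergence. Take
\[
\phi_{2k}=2^{-k},\qquad \phi_{2k+1}=2^{-k}-4^{-k}.
\]
Then $S_n$ tends geometrically to a limit $S$. However, $R_{n,1}(1)=S_{n-1}+\phi_n^2/(\phi_n-\phi_{n+1})$, so $R_{2k,1}(1)\to S+1$. Half of the first row has the wrong limit. That the whole row cannot behave in this way was proved by S. Lubkin \cite{lubkin} in 1952 for real sequences and by R.R. Tucker \cite{tucker} for complex ones.

\begin{Theorem}[Lubkin, Tucker]\label{LT}
If $(S_n)$ and $(e_1(S_n))$ both converge, their limits coincide.
\end{Theorem}

This property is called quasi-regularity. For $m\geq2$, the convergence theorems known to us assume a special structure. Wynn \cite{wynn66} treated totally monotone sequences and sums of exponentials, and A. Sidi \cite{sidi96,sidi11} treated sequences with more general asymptotic expansions. The inverse theorems of A.A. Gonchar \cite{gon81} and S.P. Suetin \cite{suetin} apply to arbitrary formal series, but they start from the behavior of the poles of a row. We know of no earlier answer, for $m\geq2$, to the following questions.
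\begin{itemize}
\item[Q1)] Is $e_m$ quasi-regular? More generally, is a finite limit of the $m$-th row at $z=1$ necessarily the angular limit of $f$, as Abel's theorem asserts for $m=0$?
\item[Q2)] If $S_n\to S$, does some subsequence of the $m$-th row tend to $S$ at $z=1$?
\item[Q3)] Can $e_m$ accelerate some sequence with $S_n-S\sim cn^{-\alpha}$, $c\neq0$, $\alpha>0$?
\end{itemize}
Regarding Q3), there is no acceleration when $S_n-S$ has a complete asymptotic expansion in the powers $n^{-\alpha-k}$; see \cite{gg} and \cite[Ch.~16]{sidibook}. This does not decide the general case, because the determinants in \eqref{shanks} are sensitive to perturbations much smaller than $n^{-\alpha}$.

Theorems \ref{abel} and \ref{cluster} answer Q1) and Q2) in the affirmative, and Theorem \ref{noacc} answers Q3) in the negative. They hold for every $m$ and for complex coefficients, and the table need not be normal.

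The proofs use all the rows up to the $m$-th. We regard their values at $z=1$ as a function on a planar graph and follow a level curve of this function. An average over the levels produces a curve along which the approximants can be controlled near $z=1$, even if those of the $m$-th row cannot. The averaging is the discrete length--area method, see Duffin \cite{duffin}. The transition matrices along the curve are a form of the Frobenius identities \cite{gragg}. Matrices of this kind are familiar from discrete integrable systems \cite{bs}, whose relation with the Pad\'e table is discussed in \cite{ds}.

\section{Auxiliary results and notions}

Fix $m\geq1$. Unless otherwise stated, $C$ denotes positive constants that depend only on $m$. We use the Euclidean norm in $\C^2$ and the associated matrix norm.

\subsection{The triangulated table}

A \emph{vertex} is a point $u=(n,j)$ with integer coordinates, $n\geq0$, $-1\leq j\leq m$. It lies in column $n$ and row $j$, and row $j$ is drawn at height $j$. Set $|u|=n+j$. We join $(n,j)$ by \emph{edges} to $(n+1,j)$, $(n,j+1)$ and $(n+1,j+1)$. This triangulates the strip. Between the columns $n$ and $n'>n$ there are at most $C(n'-n)$ edges.

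For $j\geq0$, let $V_u=(P_u,Q_u)^t$ solve \eqref{frob} for the type $(n,j)$. A common factor that does not vanish at the origin can be cancelled without affecting \eqref{frob}, so we may assume that $\|V_u(1)\|=1$. For $j=-1$ put $V_u=(z^n,0)^t$, which also satisfies the three conditions in \eqref{frob}. The \emph{value} of $u$ is $w_u=P_u(1)/Q_u(1)\in\overline\C$. The number
\[
d(u,v)=|\det(V_u(1),V_v(1))|\leq1
\]
is the chordal distance between $w_u$ and $w_v$. If $E=\{u,v\}$ is an edge, we call $d(E)=d(u,v)$ its \emph{length}.

Let $u=(n,j)$ and $v=(n',j')$. Since $\det(V_u,V_v)=Q_u(Q_vf-P_v)-Q_v(Q_uf-P_u)$,
\begin{equation}\label{order}
\det(V_u,V_v)=\mathcal O\big(z^{\min(|u|,|v|)+1}\big),\qquad \deg\det(V_u,V_v)\leq\max(n+j',n'+j).
\end{equation}
On an edge $E=\{u,v\}$ the two bounds agree, and therefore
\begin{equation}\label{mono}
\det(V_u,V_v)=c\,z^{\nu(E)},\qquad |c|=d(E),\qquad \nu(E):=\min(|u|,|v|)+1.
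\end{equation}
The numbers $\nu(E)$ of the three sides of a triangle differ by at most one. When $d(E)>0$, define
\[
\Psi_E(z)=\big(V_u(z),V_v(z)\big)\big(V_u(1),V_v(1)\big)^{-1}.
\]
This matrix does not depend on the order or the normalization of the two vectors. We have $\Psi_E(1)=I$, $\det\Psi_E=z^{\nu(E)}$ and $V_u=\Psi_EV_u(1)$. The second row of $\Psi_E$ consists of polynomials of degree at most $m$.

\begin{Definition}
A gallery is a sequence $G=(E_0,\ldots,E_k)$ of distinct edges, any two consecutive ones being sides of one triangle. Its weight is $\omega(G)=\sum_i1/d(E_i)$. If the weight is finite, we set $M_G=\Psi_{E_0}^{-1}\Psi_{E_k}$. The curve of $G$ is the polygonal line through the midpoints of $E_0,\ldots,E_k$.
\end{Definition}

\begin{Lemma}\label{transfer}
Let $u,v,v'$ be the vertices of a triangle, $E=\{u,v\}$, $E'=\{u,v'\}$, $d(E)>0$, and $|z|\geq1/2$. Then
\begin{equation}\label{vertex}
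\|\Psi_E^{-1}V_{v'}-V_{v'}(1)\|\leq 4|z-1|/d(E).
\end{equation}
If also $d(E')>0$, then
\begin{equation}\label{step}
\|\Psi_E^{-1}\Psi_{E'}-I\|\leq4|z-1|\big(1/d(E)+1/d(E')\big).
\end{equation}
Consequently, every gallery of finite weight satisfies
\begin{equation}\label{crude}
\|M_G(z)\|\leq\exp\big(8|z-1|\,\omega(G)\big).
\end{equation}
\end{Lemma}

\begin{proof}
By Cramer's rule and \eqref{mono},
\begin{equation}\label{cramer}
V_{v'}=c_1z^pV_u+c_2z^qV_v,\qquad |c_1|=\frac{d(v,v')}{d(E)},\quad |c_2|=\frac{d(E')}{d(E)},
\end{equation}
where $p,q\in\{-1,0,1\}$ and $q=\nu(E')-\nu(E)$. Hence
\begin{equation}\label{cramer2}
\Psi_E^{-1}V_{v'}-V_{v'}(1)=c_1(z^p-1)V_u(1)+c_2(z^q-1)V_v(1).
\end{equation}
This vector has norm at most $2|z-1|(|c_1|+|c_2|)$, which gives \eqref{vertex}. The matrix $\Psi_E^{-1}\Psi_{E'}-I$ annihilates $V_u(1)$ and sends $V_{v'}(1)$ to \eqref{cramer2}. The coordinates of a unit vector in the basis $V_u(1),V_{v'}(1)$ have modulus at most $1/d(E')$. As $d(v,v')\leq d(E)+d(E')$, we obtain \eqref{step}. Multiplying these estimates gives \eqref{crude}.
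\end{proof}

Galleries will come from colorings. A rectangle is the part of the triangulation between two rows and two columns.

\begin{Lemma}\label{color}
Color the vertices of a rectangle black and white, with the bottom side black and the top side white. Then some gallery of two-colored edges runs from the left side to the right side. Its curve is simple and has the black endpoints on its right. Likewise, if the left side is black and the right side is white, some gallery of two-colored edges runs from the bottom to the top.
\end{Lemma}

\begin{proof}
A triangle has either no two-colored side or exactly two. So the two-colored edges split into galleries with disjoint simple curves, which are closed or end on the boundary. Along each of them the black endpoints stay on the same hand. Going up the left side, the changes from black to white outnumber those from white to black by one. A gallery that starts at a change of the first kind can return to the left side only at a change of the second kind. None ends on the top or the bottom, so one of them reaches the right side. The second assertion is proved in the same way.
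\end{proof}

Let $\mathcal E$ be a finite set of edges and let $g$ be a real function on their endpoints with $|g(u)-g(v)|\leq d(u,v)$ for $\{u,v\}\in\mathcal E$. Let $\mathcal E_t$ consist of the edges of $\mathcal E$ with $g(u)\leq t<g(v)$. An edge $E$ belongs to $\mathcal E_t$ for a set of $t$ of measure at most $d(E)$. Thus we have the length--area inequality
\begin{equation}\label{area}
\int_{\mathbb R}\ \sum_{E\in\mathcal E_t}\frac1{d(E)}\,dt\leq\#\mathcal E.
\end{equation}

\subsection{Convergence in content}

The content $\sigma_1(X)$ of $X\subset\C$ is the infimum of the sums of the radii of countable families of disks covering $X$. Functions $F_l$ converge in content to $F$ inside a domain $\Omega$ if $\sigma_1\{z\in\mathcal K:|F_l-F|\geq\varepsilon\}\to0$ for each $\varepsilon>0$ and each compact $\mathcal K\subset\Omega$. We need the following part of \cite[Lemma 1]{gon75}.

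\begin{Proposition}[Gonchar]\label{gonchar}
If meromorphic functions with at most $m$ poles in $\Omega$ converge in content inside $\Omega$, their limit coincides, outside a set of content zero, with a meromorphic function having at most $m$ poles in $\Omega$.
\end{Proposition}

Suppose that $\deg Q\leq m$, $|Q(1)|\geq1/2$, $|z-1|\leq2h$, and that $z$ is at distance at least $\varepsilon h$ from each zero $\zeta$ of $Q$, where $0<\varepsilon\leq1$. Then $|z-\zeta|/|1-\zeta|\geq\varepsilon/3$, so
\begin{equation}\label{lower}
|Q(z)|\geq\tfrac12(\varepsilon/3)^m.
\end{equation}
We use this to sum telescoping series on circles that avoid small disks about the poles, as in \cite[Sect.~3.2]{lz}.

\begin{Lemma}\label{ident}
Let $\Omega$ be a subdomain of the unit disk containing $0$. Let $u_0,u_1,\ldots$ be vertices with $|u_l|\to\infty$ and $|Q_{u_l}(1)|\geq1/2$. Assume that $W_l=\det(V_{u_l},V_{u_{l+1}})$ tends to zero geometrically in $l$ on each compact subset of $\Omega$. Then $f$ is the Taylor series of a meromorphic function with at most $m$ poles in $\Omega$, and $P_{u_l}/Q_{u_l}\to f$ in $\Omega$ outside a set of content zero.
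\end{Lemma}

\begin{proof}
Write $P_l,Q_l$ for $P_{u_l},Q_{u_l}$. We have
\begin{equation}\label{tele}
\frac{P_l}{Q_l}-\frac{P_{l+1}}{Q_{l+1}}=\frac{W_l}{Q_lQ_{l+1}}.
\end{equation}
For every $l$, remove the disks of radius $\varepsilon/(l+1)^2$ about the zeros of $Q_l$. The radii add up to less than $2m\varepsilon$. By \eqref{lower} with $h=1$, the sequence $P_l/Q_l$ converges uniformly on what is left of any compact subset of $\Omega$. Since $\varepsilon$ is arbitrary, it converges in content, and pointwise outside a set of content zero. Let $F$ be the meromorphic function given by Proposition \ref{gonchar}, and let $\chi\not\equiv0$ be a polynomial such that $\chi F$ is holomorphic in $\Omega$.

There is a small circle about $0$ on which $P_l/Q_l\to F$ uniformly. Divide $P_l$ and $Q_l$ by the coefficient norm of $Q_l$, and call the results $p_l,q_l$. By the maximum principle, $\chi(q_lF-p_l)\to0$ uniformly inside the circle, so each Taylor coefficient tends to zero. Now $p_l=q_lf+\mathcal O(z^{|u_l|})$, and $q_l\to q\not\equiv0$ along a subsequence. It follows that $q\,(\chi F-\chi f)=0$ as a formal series. Thus $f$ is the expansion of $F$ at $0$.
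\end{proof}

\subsection{Two lemmas on separating galleries}

This subsection is not needed for Theorem \ref{abel}. Call a vertex $u$ \emph{small} if $|w_u|\leq1$ and \emph{large} otherwise. An edge is \emph{separating} if it joins a small vertex $a$ to a large vertex $b$. For such an edge $E$ put
\[
x=w_a,\qquad y=1/w_b,\qquad \eta(E)=\frac{|x|+|y|}{1-|xy|}.
\]
Since $V_a(1)$ and $V_b(1)$ are proportional to $(x,1)^t$ and $(1,y)^t$,
\begin{equation}\label{deta}
\frac1{d(E)}\leq\frac2{1-|xy|}\leq2\big(1+\eta(E)\big).
\end{equation}
For $r>0$, let $\eta_r(E)$ be the same quantity computed for the values $w_u/r$, with $\eta_r(E)=0$ if $E$ is not separating for them. The product $xy=w_a/w_b$ does not depend on $r$. Integrating over $|w_a|\leq r<|w_b|$, we find a second length--area inequality,
\begin{equation}\label{area2}
\int_0^\infty\eta_r(E)\,\frac{dr}r\leq2.
\end{equation}

A gallery $G=(E_0,\ldots,E_k)$ is separating if all its edges are; then we put $\eta(G)=\sum_i\eta(E_i)$. At each step either the small endpoint or the large endpoint changes. Let $s(G)$ be the sum of $\nu(E_{i})-\nu(E_{i-1})$ over the steps of the first kind, and $s^*(G)$ the sum over those of the second kind. Both are additive, change sign when $G$ is reversed, and have modulus at most $k$. Moreover,
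\begin{equation}\label{sum}
s(G)+s^*(G)=\nu(E_k)-\nu(E_0).
\end{equation}

\begin{Lemma}\label{diagonal}
For a separating gallery $G=(E_0,\ldots,E_k)$ and $|z|\geq1/2$,
\[
\big\|M_G(z)-\diag(z^{s^*(G)},z^{s(G)})\big\|\leq e^{2k|z-1|}\big(e^{C\eta(G)|z-1|}-1\big).
\]
\end{Lemma}

\begin{proof}
Consider a step from $E=\{a,b\}$ to $E'=\{a,b'\}$ with $a$ small; the other kind is symmetric. Put $q=\nu(E')-\nu(E)$, $D=\diag(z^q,1)$ and $\eta=\eta(E)+\eta(E')$. We claim that
\begin{equation}\label{onestep}
\|\Psi_E^{-1}\Psi_{E'}-D\|\leq C\eta|z-1|.
\end{equation}
If $\eta\geq1/4$, this follows from \eqref{step} and \eqref{deta}. Otherwise, normalize the vectors of $a,b,b'$ to be $(x,1)^t$, $(1,y)^t$, $(1,y')^t$ at $z=1$, where $|x|,|y|,|y'|\leq\eta$. The coefficients in \eqref{cramer} become
\[
c_1=\frac{y'-y}{1-xy}=\mathcal O(\eta),\qquad c_2=\frac{1-xy'}{1-xy}=1+\mathcal O(\eta).
\]
By \eqref{cramer2}, $\Psi_E^{-1}\Psi_{E'}-I$ sends $(1,y')^t$ to $(z^q-1,0)^t+\mathcal O(\eta|z-1|)$, and it annihilates $(x,1)^t$. This proves \eqref{onestep}. The lemma follows on expanding the product over the $k$ steps, because $1\leq\|D\|\leq e^{2|z-1|}$.
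\end{proof}

If $G$ runs between a row of small vertices and a row of large ones just above it, $s(G)$ is the number of columns it advances. For a winding gallery we have the following substitute.

\begin{Lemma}\label{flat}
For each $\delta>0$ there is $\varepsilon=\varepsilon(m,\delta)>0$ with the following property. Let $N\geq1/\varepsilon$, and let $G$ be a separating gallery in a rectangle of width at most $N$, with the small vertices on its right and $\eta(G)\leq\varepsilon N$. If its first edge meets column $n$ and its last edge meets column $n'$, then
\[
s(G)\geq n'-n-\delta N.
\]
\end{Lemma}

\begin{proof}
Let $L\geq(m+1)^2$ be a multiple of $m+1$. The columns whose index is divisible by $L$ cut the strip into blocks, each with at most $CL$ edges. Call a block good if the edges of $G$ in it have $\sum\eta(E)\leq\eta_0$. By Lemma \ref{diagonal}, we can choose $\eta_0=\eta_0(m,L)\leq1/10$ so that each subgallery $H$ of $G$ in a good block, taken in either direction, satisfies
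\begin{equation}\label{tenth}
\big\|M_H(z)-\diag(z^{s^*(H)},z^{s(H)})\big\|\leq1/10,\qquad |z|=1.
\end{equation}
We establish two facts about such an $H$, with first edge $E$ and last edge $E'$.

The first is that
\begin{equation}\label{either}
\min\big(|s(H)|,|s^*(H)|\big)\leq m.
\end{equation}
Let $(q_1,q_2)\neq(0,0)$ and $(q_1',q_2')=(q_1,q_2)M_H$ be the second rows of $\Psi_E$ and $\Psi_{E'}$. Suppose that $\|q_1\|_2\geq\|q_2\|_2$ in $L^2$ of the unit circle. Then \eqref{tenth} gives $\|q_1'-z^{s^*(H)}q_1\|_2<\|q_1\|_2$, so $q_1'$ and $z^{s^*(H)}q_1$ are not orthogonal. As $q_1$ and $q_1'$ have degree at most $m$, this forces $|s^*(H)|\leq m$. In the opposite case we get $|s(H)|\leq m$.

For the second fact, suppose that $E=\{a,b\}$ is vertical, with the small vertex $a$ below $b$, and that $E'$ lies at least $m+1$ columns further to the right. Then
\begin{equation}\label{one}
s(H)\geq1.
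\end{equation}
Indeed, let $a'$ be the small endpoint of $E'$. Normalize the vectors of $a,b,a'$ to be $(x,1)^t$, $(1,y)^t$, $(x',1)^t$ at $z=1$, and write $V_{a'}=c(z)V_a+\tilde c(z)V_b$. Since $|a'|\geq|b|=|a|+1$, \eqref{order} and \eqref{mono} show that
\[
c(z)=\det(V_{a'},V_b)/\det(V_a,V_b)
\]
is a polynomial vanishing at $0$. On the other hand, $M_H(x',1)^t=c\,(x,1)^t+\tilde c\,(1,y)^t$ with $|x|,|y|,|x'|\leq1/10$. By \eqref{tenth}, $|c(z)-z^{s(H)}|<1$ on the unit circle. Hence the coefficient of $z^{s(H)}$ in $c$ is not zero, and \eqref{one} follows. If the large vertex is the lower one, the same argument gives $s^*(H)\geq1$.

Now cut $G$ into pieces at all its edges lying in the boundary columns of the blocks. Apart from the first and the last piece of $G$, a block contains at most $m+1$ pieces. For each of them, \eqref{sum} shows that $s+s^*$ differs by at most $m$ from the horizontal displacement, which is $0$, $L$ or $-L$. Consider such a piece $H$ in a good block.

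If the displacement is $0$, then $|s(H)|\leq2m$ by \eqref{either}. If it is $L$, split $H$ at its first visits to every $(m+1)$-th column. At these visits the curve heads to the right, so the small vertex is the lower one. By \eqref{one}, $s(H)\geq L/(m+1)>m$. Therefore $|s^*(H)|\leq m$, and $s(H)\geq L-2m$. If the displacement is $-L$, the same reasoning applied to the reversed piece gives $|s^*(H)|>m$, so $|s(H)|\leq m$.

Thus a good block contributes at least $-C$ to $s(G)$, and at least $L-C$ if $G$ crosses it from left to right. When $n<n'$, every block strictly between these columns is so crossed. The first piece, the last piece and each bad block contribute at least $-CL$. There are at most $2\varepsilon N/\eta_0$ bad blocks. Consequently
\[
s(G)\geq n'-n-C\big(N/L+L+L\varepsilon N/\eta_0\big).
\]
It remains to take $L$ large and then $\varepsilon$ small.
\end{proof}

Lemmas \ref{transfer}, \ref{diagonal} and \ref{flat} use only \eqref{order}, \eqref{mono}, and the existence of a constant row vector $\xi\neq0$ with $\deg\xi V_u\leq m$ for all $u$; in the last proof the second row of $\Psi_E$ stands for $\xi\Psi_E$. They therefore remain true when the $V_u$ are replaced by the renormalized vectors $AV_u$, where $A$ is a constant invertible matrix. The values then undergo the M\"obius transformation defined by $A$, and each $\Psi_E$ is conjugated by $A$.

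\section{Main results}

\begin{Theorem}\label{abel}
Let $f$ be a formal power series, $m\geq1$ and $T\in\C$. Suppose that
\[
\rho:=\limsup_{n\to\infty}|R_{n,m}(1)-T|<\infty.
\]
Then $f$ converges near $0$ and extends to a meromorphic function with at most $m$ poles in the unit disk. For each $K\geq1$ there is a constant $C(m,K)$ such that
\begin{equation}\label{abelineq}
\limsup_{\substack{z\to1\\ |1-z|\leq K(1-|z|)}}|f(z)-T|\leq C(m,K)\,\rho.
\end{equation}
In particular, if $R_{n,m}(1)\to T$, then $f$ has the angular limit $T$ at $z=1$.
\end{Theorem}

\begin{proof}
For $n\geq m$ the approximants $R_{n,m}$ commute with affine changes of $f$. Replacing $f$ by $(f-T)/(2\rho')$ with arbitrary $\rho'>\rho$, we may assume that $|w_{(n,m)}|\leq1/2$ for $n\geq n_0$. We have to bound the upper limit of $|f|$ by a constant depending only on $m$ and $K$.

Let $g(u)=|P_u(1)|$ be the chordal distance from $w_u$ to $0$. From column $n_0$ on, $g\leq1/2$ on row $m$, while $g=1$ on row $-1$. If $g(u)\leq3/4$, then $|Q_u(1)|\geq1/2$. By \eqref{mono}, Lemma \ref{ident} applies in the unit disk to the vertices $(n,m)$, $n\geq n_0$. This proves the first assertion. In particular, $f$ has no poles in the disk near $z=1$.

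Let $0<\delta\leq1/2$ be a number to be fixed below in terms of $m$ and $K$. Increase $n_0$ so that $n_0\geq1/\delta$, and put $n_{i+1}=\lceil(1+\delta)n_i\rceil$. Then $n_{i+1}-n_i\leq2\delta n_i\leq n_i$. Fix $i\geq1$. Apply \eqref{area} to the edges between columns $n_0$ and $n_{i+1}$, and also to those between columns $n_i$ and $n_{i+1}$. By Chebyshev's inequality, there is $t\in(1/2,3/4)$ for which the two sums of $1/d(E)$ are at most $Cn_i$ and $C\delta n_i$, respectively.

Color $u$ white if $g(u)\leq t$ and black otherwise. Lemma \ref{color} gives a gallery from column $n_0$ to column $n_{i+1}$. Let $E_i'$ be its last edge, and let $E_i$ be the last of its edges lying in column $n_i$. Denote their white endpoints by $a_i'$ and $a_i$. The gallery has weight at most $Cn_i$, and its part from $E_i$ to $E_i'$ has weight at most $C\delta n_i$.

The first edge of the gallery is one of finitely many edges in column $n_0$, whose matrices $\Psi$ are polynomial and equal $I$ at $z=1$. Hence \eqref{crude} gives, for all sufficiently large $i$,
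\begin{equation}\label{bounded}
\|V_{a_i}(z)\|\leq C,\qquad \|V_{a_i'}(z)\|\leq C,\qquad |z-1|\leq1/n_i.
\end{equation}
We estimate the determinants of consecutive vectors along the sequence $a_i,a_i',a_{i+1},a_{i+1}',\ldots$ in the convex domain
\[
\Omega=\{z:|1-z|<4K(1-|z|)\},
\]
which contains $0$. First,
\[
\det(V_{a_i},V_{a_i'})=z^{\nu(E_i)}\det\big(V_{a_i}(1),\Psi_{E_i}^{-1}\Psi_{E_i'}V_{a_i'}(1)\big),\qquad \nu(E_i)\geq n_i.
\]
By \eqref{crude}, for $1/2\leq|z|\leq1$ its modulus is at most $|z|^{n_i}\exp(C_1\delta n_i|1-z|)$, where $C_1=C_1(m)\geq1$. Take $\delta=1/(8KC_1)$. From now on constants may depend on $K$. Since $|z|\leq e^{-|1-z|/(4K)}$ in $\Omega$, we obtain
\begin{equation}\label{first}
|\det(V_{a_i},V_{a_i'})(z)|\leq e^{-n_i|1-z|/(8K)}
\end{equation}
for $z\in\Omega$, $|z|\geq1/2$. For $|z|\leq1/2$, divide the determinant by $z^{n_i}$ and use the maximum principle. This gives the bound $2^{-n_i}e^{3n_i/16}\leq e^{-n_i/2}$. So \eqref{first} holds throughout $\Omega$.

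Next, $a_i'$ and $a_{i+1}$ lie in the same column $n=n_{i+1}$. By \eqref{order}, their determinant is $z^n$ times a polynomial of degree at most $m$. By \eqref{bounded}, this polynomial is bounded by $C$ on $|z-1|\leq1/n$, and hence by $C(1+n|1-z|)^m$ everywhere. Therefore, for large $i$,
\begin{equation}\label{second}
|\det(V_{a_i'},V_{a_{i+1}})(z)|\leq Ce^{-n_{i}|1-z|/(8K)},\qquad z\in\Omega.
\end{equation}

Let $z_0$ satisfy $0<h:=|1-z_0|\leq K(1-|z_0|)$, with $h$ small. Let $i$ be the largest index with $2hn_i\leq1$, so that $4hn_i>1$. Rename the vertices $a_i,a_i',a_{i+1},\ldots$ as $u_0,u_1,u_2,\ldots$. By \eqref{first}, \eqref{second} and Lemma \ref{ident}, $P_{u_l}/Q_{u_l}\to f$ in $\Omega$ outside a set of content zero.

Put $\varepsilon=1/(16mK)$ and remove, for every $l$, the disks of radius $\varepsilon h/(l+1)^2$ about the zeros of $Q_{u_l}$. Their diameters add up to less than $h/(4K)$. So some circle $\Gamma$ with center $z_0$ and radius between $h/(4K)$ and $h/(2K)$ avoids all of them. This circle lies in $\Omega$, and $h/2\leq|1-z|\leq2h$ on it. By \eqref{bounded}, \eqref{lower}, \eqref{first} and \eqref{second}, we have on $\Gamma$
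\[
|P_{u_0}|\leq C,\qquad \frac1{|Q_{u_l}|}\leq C(l+1)^{2m},\qquad
|W_l|\leq C\exp\Big(-\frac{(1+\delta)^{\lfloor l/2\rfloor}}{64K}\Big).
\]
According to \eqref{tele}, $P_{u_l}/Q_{u_l}$ converges on $\Gamma$ to a function bounded by $C(m,K)$. The limit equals $f$ on a dense subset of $\Gamma$. For small $h$, $f$ is holomorphic on and inside $\Gamma$, so the maximum principle gives $|f(z_0)|\leq C(m,K)$.
\end{proof}

The example in the introduction shows that convergence of a subsequence of the row is not sufficient in Theorem \ref{abel}. It also shows that the lower limit in the next theorem cannot be replaced by an upper limit.

\begin{Theorem}\label{cluster}
There is a constant $C(m)$ such that, for every formal power series, every $T\in\C$ and $0\leq l<m$,
\[
\liminf_{n\to\infty}|R_{n,m}(1)-T|\leq C(m)\limsup_{n\to\infty}|R_{n,l}(1)-T|.
\]
In particular, a finite limit of one row at $z=1$ is a limit point of every later row.
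\end{Theorem}

\begin{proof}
After an affine change of $f$, it suffices to show that the inequalities
\[
|w_{(n,l)}|\leq1,\qquad |w_{(n,m)}|>e^M,\qquad n\geq n_0,
\]
are impossible when $M=M(m)$ is large.

Let $N$ be large. By \eqref{area2}, there is $r\in[1,e^M]$ such that $\sum\eta_r(E)\leq CN/M$, where the sum is over the edges between columns $n_0$ and $N$. Pass to the table of $f/r$. In it, row $l$ is small and row $m$ is large. Lemma \ref{color}, applied between these rows, gives a separating gallery $G=(E_0,\ldots,E_k)$ from column $n_0$ to column $N$ with the small vertices on its right. We have $k\leq CN$ and $\eta(G)\leq CN/M$. If $M$ and $N$ are large enough, Lemma \ref{flat} with $\delta=1/4$ gives $s:=s(G)\geq N/2$.

Put $z=1+\lambda/N$, $|\lambda|\leq1$. Since $E_0$ lies in column $n_0$ and $1\leq r\leq e^M$, we have $\Psi_{E_0}(z)=I+o(1)$ as $N\to\infty$. By Lemma \ref{diagonal}, the lower right entry of $\Psi_{E_k}=\Psi_{E_0}M_G$ differs from $(1+\lambda/N)^s$ by at most $C/M+o(1)$. This entry is a polynomial in $\lambda$ of degree at most $m$. Cauchy's inequality for the coefficient of $\lambda^{m+1}$ yields
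\[
\binom{s}{m+1}N^{-m-1}\leq\frac CM+o(1).
\]
Letting $N\to\infty$, we get $2^{-m-1}/(m+1)!\leq C/M$, which is false for large $M$.
\end{proof}

\section{Applications to the Shanks transformation}

Every complex sequence $(S_n)$ is the sequence of partial sums at $z=1$ of a series \eqref{series}. When the denominator in \eqref{shanks} vanishes, we understand $e_m(S_n)$ as $R_{n+m,m}(1)$. The first part of the following corollary extends Theorem \ref{LT} to all orders.

\begin{Corollary}
Let $(S_n)$ be a complex sequence and $m\geq1$.
\begin{enumerate}
\item[{\rm a)}] If $S_n\to S\in\C$, then $S$ is a limit point of $(e_m(S_n))_n$. Hence, if this sequence has a limit in $\overline\C$, the limit is $S$.
\item[{\rm b)}] If $(e_l(S_n))_n$ and $(e_m(S_n))_n$ have finite limits, these limits are equal.
\item[{\rm c)}] If $e_m(S_n)\to T\in\C$ and $\limsup|S_n|^{1/n}\leq1$, then $(S_n)$ is Abel summable to $T$.
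\item[{\rm d)}] If $e_m(S_n)\to T\in\C$ and $S_n-S_{n-1}=\mathcal O(1/n)$, then $S_n\to T$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Part a) is Theorem \ref{cluster} with $l=0$. Parts b) and c) follow from Theorem \ref{abel}, because each finite limit equals the radial limit of $f$. Part d) follows from c) and Littlewood's theorem that an Abel summable series with terms $\mathcal O(1/n)$ converges \cite{littlewood}.
\end{proof}

We turn to Q3). Condition \eqref{regvar} below holds, for instance, when $S_n-S\sim cn^{-\alpha}(\log n)^\beta$ with $c\neq0$.

\begin{Theorem}\label{noacc}
Let $\alpha>0$ and $S\in\C$. Suppose that $S_n\neq S$ for large $n$, and that
\begin{equation}\label{regvar}
\lim_{N\to\infty}\ \max_{N\leq n\leq2N}\left|\frac{S_n-S}{S_N-S}-\Big(\frac nN\Big)^{-\alpha}\right|=0.
\end{equation}
Then, for every $m\geq1$,
\[
\limsup_{n\to\infty}\frac{|e_m(S_n)-S|}{|S_n-S|}>0.
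\]
\end{Theorem}

\begin{proof}
Assume the contrary. For each large $N$ we work in the table of $f_N=(f-S)/(S_N-S)$. Uniformly for $N\leq n\leq2N$, its values satisfy
\begin{equation}\label{rows}
w_{(n,0)}=(n/N)^{-\alpha}+o(1),\qquad w_{(n,m)}=o(1).
\end{equation}
Asymptotic notation refers to $N\to\infty$, and we pass to subsequences when needed. All estimates involving $z$ are uniform on the disk $|z-1|\leq1/N$.

\medskip\noindent\emph{Step 1: the lowest path with almost constant values.}
For a nondegenerate closed interval $J\subset[1,2]$, let $\Pi_N(J)$ be the rectangle formed by the rows $0,\ldots,m$ and the columns $n$ with $n/N\in J$. A crossing is a simple path of edges in $\Pi_N(J)$ from the left side to the right side, meeting these sides only at its ends. A \emph{thread} over $J$ is a sequence of crossings, defined along a subsequence of $N$, whose values tend uniformly to a constant in $\overline\C$. By \eqref{rows}, row $m$ is a thread. There cannot be more than $m+1$ pairwise disjoint threads. Choose $J$, the subsequence and a family of disjoint threads so that their number is maximal.

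A thread over $J$ contains a thread over any subinterval. So we may shrink $J$ until $t^{-\alpha}$, $t\in J$, avoids the limits of all the chosen threads. For large $N$ they then miss row $0$. Disjoint crossings are ordered from bottom to top. Along a subsequence the same thread $\gamma_N$ is always the lowest; let $\zeta$ be its limit. Let $U_N$ be the set of vertices of $\Pi_N(J)$ strictly below $\gamma_N$.

For each subinterval $J'\subset J$ there is $\kappa>0$ such that, for large $N$,
\begin{equation}\label{long}
\sum_{E\subset\pi}d(E)\geq\kappa\quad\text{for each crossing $\pi$ of $\Pi_N(J')$ with vertices in $U_N$.}
\end{equation}
Otherwise, a subsequence of such crossings would be one more thread over $J'$, disjoint from the others.

\medskip\noindent\emph{Step 2: a gallery below $\gamma_N$.}
Let $A$ be a unitary matrix whose M\"obius transformation, also denoted by $A$, sends $\zeta$ to $\infty$. The numbers $A(w_u)$ are bounded on row $0$ of $\Pi_N(J)$, and $|A(w_u)|>r_N$ on $\gamma_N$ for some $r_N\to\infty$. By \eqref{area2} for these values, there is $r=r(N)\in[\sqrt{r_N},r_N]$ such that $\sum\eta_r(E)=o(N)$ over $\Pi_N(J)$. The words small, large and separating now refer to the values $A(w_u)/r$.

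Color the small vertices of $U_N$ black and all other vertices white. Row $0$ is black and row $m$ is white. A white neighbor of a black vertex lies in $U_N$ or on $\gamma_N$, so it is large. Lemma \ref{color} therefore gives a separating gallery $G$ across $\Pi_N(J)$, with the small vertices on its right and $\eta(G)=o(N)$. The curve of $G$ does not meet $\gamma_N$, and the edges of $G$ have endpoints in $U_N$. Hence the curve lies below $\gamma_N$.

We keep the notation $d$ for lengths in the table of $f_N$; they are not changed by $A$. For an edge $E=\{a,b\}$ of $G$, the vectors $AV_a(1)$ and $AV_b(1)$ are proportional to $(rx,1)^t$ and $(r,y)^t$. Thus
\begin{equation}\label{dG}
1/d(E)\leq2r/(1-|xy|)\leq2r\big(1+\eta(G)\big)=o(rN).
\end{equation}

\medskip\noindent\emph{Step 3: two galleries from row $0$ to $G$.}
Take disjoint intervals $J_1,J_2$ in the interior of $J$, with $J_1$ on the left. Fix $i\in\{1,2\}$, and let $\kappa$ correspond to $J_i$ in \eqref{long}. For $u\in U_N\cap\Pi_N(J_i)$, let $g(u)$ be the minimum of $\kappa$ and the lengths of all paths in $U_N\cap\Pi_N(J_i)$ from $u$ to the left side. Then $g=0$ on the left side and $g=\kappa$ on the right side. By \eqref{area}, there is $t\in(0,\kappa)$ such that the edges with both endpoints in $U_N\cap\Pi_N(J_i)$ and $g(u)\leq t<g(v)$ satisfy $\sum1/d(E)=\mathcal O(N)$.

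Color these vertices according to whether $g\leq t$. Extend the coloring to $\Pi_N(J_i)$ so that the left and the right side are each of one color. Lemma \ref{color} gives a gallery from the bottom to the top. It must enter a triangle traversed by $G$. Stop it at the edge $F_i$ through which it first does so. None of its edges up to and including $F_i$ belongs to $G$, so they lie below the curve of $G$, and their endpoints are in $U_N$. The stopped gallery therefore has weight $\mathcal O(N)$.

Let $E_i$ be an edge of $G$ in the triangle just reached, $b_i$ its large endpoint, and $n_i$ the column of $b_i$. The two stopped galleries give disjoint arcs from row $0$ to the curve of $G$, lying below this curve. They reach it in their left to right order, so $E_1$ precedes $E_2$ in $G$. Let $H$ be the part of $G$ from $E_1$ to $E_2$. Lemma \ref{flat} and \eqref{sum} give $s^*(H)\leq o(N)$. As $s^*(H)=\mathcal O(N)$, we may assume that
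\begin{equation}\label{limits}
n_i/N\to t_i,\qquad \tau:=t_2-t_1>0,\qquad s^*(H)/N\to\theta\leq0.
\end{equation}

\medskip\noindent\emph{Step 4: passage to the limit.}
Let $B_n$ be the matrix $\Psi$ of the edge $\{(n,-1),(n,0)\}$. Summation by parts gives
\[
B_n=\begin{pmatrix}z^n&h_n\\0&1\end{pmatrix},\qquad h_n(z)=(1-z)\sum_{k=0}^{n-1}w_{(k,0)}z^k=f_N(z)+\mathcal O(z^n),
\]
where the last equality is one of formal series. For $n\leq n'$,
\begin{equation}\label{bottom}
B_n^{-1}B_{n'}=\begin{pmatrix}z^{n'-n}&(1-z)\sum_{k=n}^{n'-1}w_{(k,0)}z^{k-n}\\0&1\end{pmatrix}.
\end{equation}
By \eqref{rows}, for $n,n'\in[N,2N]$ these matrices and their inverses are bounded, and the lengths of the edges $\{(n,-1),(n,0)\}$ are bounded below. Each edge of row $0$ shares a triangle with an edge of this form. So Lemma \ref{transfer} and Step 3 give $B_{n_i}^{-1}\Psi_{F_i}=\mathcal O(1)$.

Normalize $V_{b_i}$ by $AV_{b_i}(1)=(1,y_i/r)^t$, where $|y_i|<1$. From \eqref{vertex}, \eqref{step} and \eqref{dG} we obtain
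\begin{equation}\label{gauge}
X_i:=B_{n_i}^{-1}V_{b_i}=\mathcal O(1),\qquad B_{n_1}^{-1}\Psi_{E_1}=o(r).
\end{equation}
The components of $X_i$ are $z^{-n_i}(P_{b_i}-h_{n_i}Q_{b_i})$ and $Q_{b_i}$. By \eqref{frob}, they are polynomials of degree at most $m$. Put $z=1+\lambda/N$. Along a subsequence, $X_i$ tends to a polynomial vector $(p_i(\lambda),q_i(\lambda))^t$, which has norm one at $\lambda=0$.

Let $A_r=\diag(1/r,1)A$. Lemma \ref{diagonal} gives $A_rM_HA_r^{-1}=\diag(z^{s^*(H)},z^{s(H)})+o(1)$. Since $A_rV_{b_2}(1)=r^{-1}(1,y_2)^t$, it follows that
\[
AM_HV_{b_2}(1)=\big(\beta,\mathcal O(1/r)\big)^t,\qquad \beta=z^{s^*(H)}+o(1).
\]
In other words, $M_HV_{b_2}(1)=\beta V_{b_1}(1)+\mathcal O(1/r)$. Multiplying by $B_{n_1}^{-1}\Psi_{E_1}$ and using \eqref{gauge}, we get
\[
B_{n_1}^{-1}B_{n_2}X_2=z^{s^*(H)}X_1+o(1).
\]
Take the limit of the first components by means of \eqref{rows}, \eqref{limits} and \eqref{bottom}, and multiply by $e^{-\tau\lambda}$. The result is
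\begin{equation}\label{final}
p_2(\lambda)-\lambda q_2(\lambda)\int_0^\tau(t_2-t)^{-\alpha}e^{-\lambda t}\,dt=e^{(\theta-\tau)\lambda}p_1(\lambda).
\end{equation}
This holds for $|\lambda|\leq1$, hence for all $\lambda$.

The right side of \eqref{final} decreases exponentially as $\lambda\to+\infty$. If $q_2\equiv0$, then $p_2\equiv0$ as well, which is excluded. So the integral has the same asymptotic expansion at $+\infty$ as the rational function $p_2/(\lambda q_2)$, and this expansion converges for large $\lambda$. But repeated integration by parts shows that the expansion is
\[
\sum_{k=0}^\infty\alpha(\alpha+1)\cdots(\alpha+k-1)\,t_2^{-\alpha-k}\lambda^{-k-1},
\]
which diverges for every $\lambda$. This contradiction proves the theorem.
\end{proof}

The proof does not cover slowly varying errors such as $S_n-S\sim1/\log n$, for which $\alpha=0$ in \eqref{regvar}. We expect the conclusion of Theorem \ref{noacc} to hold for them too. All our constants depend on $m$, and we make no claim about paths in the table along which $m\to\infty$.

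\end{document}
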